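\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\code}{\mathbb{C}}
\newcommand{\Ber}{\operatorname{Ber}}

\title{\bf A short proof that bounded-degree compound codes are optimal
for compression, transmission and binning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Wainwright and
Martinian: a low-density generator matrix (LDGM) code compounded with a
regular low-density parity check (LDPC) code can attain both the
rate-distortion bound of the binary symmetric source and the capacity of
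the binary symmetric channel. The degrees depend neither on the
blocklength nor on the gap to the Shannon limit. The idea is to draw four
of the inputs of every LDGM check from an information set of the LDPC
code. One Gaussian moment then shows that no nonzero word is more likely
to be a codeword than in a random linear code, up to a factor $1+O(1/n)$.
The two coding theorems follow from Chebyshev's inequality and the union
bound. No weight enumerator has to be analyzed, no exponent optimized,
and no martingale constructed. The same estimate gives nested codes that
attain the binary Wyner--Ziv and Gelfand--Pinsker bounds.
\end{abstract}

\noindent{\bf Keywords:} Compound codes; LDPC codes; LDGM codes;
information set; lossy source coding; channel coding; side information.

\section{Introduction}

Random linear codes reach the Shannon limits for the binary symmetric
channel and the binary symmetric source. The reason is elementary: their
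cosets have pairwise independent codewords, and two moments are all that
the coding theorems require. Such codes have dense factor graphs,
however, whereas message-passing algorithms call for sparse ones.

For a sparse graph the elementary argument breaks down, because nearby
information sequences produce correlated codewords. Wainwright and
Martinian~\cite{WM} proved that both limits can nevertheless be reached
with bounded degrees, by feeding the codewords of a low-density parity
check (LDPC) code into a low-density generator matrix (LDGM). Their proof
weighs the correlation against the number of LDPC codewords, one Hamming
weight at a time. The purpose of this paper is to show that a suitable
way of sampling the generator matrix makes this comparison unnecessary,
and restores the elementary argument.

\subsection{Earlier and related work}

Bounded-degree LDGM codes alone stay strictly away from the
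rate-distortion bound~\cite{DWR,KU}, so the LDPC layer cannot be dropped.
The source coding proof in~\cite{WM} uses the second moment method. It
bounds an overlap probability by solving a saddle point problem, computes
two derivatives of the exponent of the LDPC weight enumerator, compares
the two exponents on three intervals, and ends with a martingale
argument. The channel coding proof makes another comparison on three
intervals.

For channel coding, Hsu and Anastasopoulos~\cite{HA} had already shown
that a closely related ensemble achieves capacity with bounded degrees.
They bound its weight spectrum by that of a random linear code, up to a
factor $2^{o(n)}$ and outside the extreme weights. Their argument is the
closest precedent for ours. It too starts from the LDPC weight enumerator
and maximizes an exponent over ranges of weights. Recently
Kasai~\cite{Kasai} proved that MacKay--Neal codes achieve capacity at
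prescribed small degrees, using exact enumerators and an entropy
inequality in two variables.

Several of our ingredients are well known. Taking the parity of $d$
random positions raises the bias of a word to the power
$d$~\cite{Gallager,TaShma}. Random positions of a low-bias code behave
much like a random linear code~\cite{GM}, and an outer code followed by
an LDGM code has an approximately ideal spectrum~\cite{Yang}. Used alone,
a bias bound loses a factor exponential in the blocklength, so the
degree has to grow as the gap to the Shannon limit shrinks. Druk and
Ishai~\cite{DI}, building on the hash functions of~\cite{IKOS}, avoid any
loss with linear-size encoding circuits; see also~\cite{BIR}. Those
circuits have several stages and do not have the regular compound form
considered here.

\subsection{Contributions}

We reprove Theorems~1 and~2 of~\cite{WM}, for the same class of codes.
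The new step is to draw four inputs of each LDGM check from an
\emph{information set} of the LDPC code. The bias of an output bit is
then a product of two factors. The first is uniformly small, because the
LDPC code has linear distance. The second is the fourth power of an
average of independent signs, \emph{whatever the LDPC code may be}. The
sum over all LDPC codewords can therefore be bounded without knowing how
their weights are distributed. The loss against a random linear code is
only $1+O(1/n)$, so no concentration argument is needed afterwards.

Section~\ref{sec:back} fixes notation. Section~\ref{sec:main} gives the
construction and states the results, and Section~\ref{sec:side} applies
them to coding with side information. The proof of the main theorem is in
Section~\ref{sec:proof}, which can be read directly after
Section~\ref{sec:main}. Section~\ref{sec:disc} contains closing remarks.
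Appendix~\ref{app:ldpc} proves the one classical fact about LDPC codes
that we use. Appendix~\ref{app:col} is an optional refinement that also
bounds the column weights of the generator matrix.

\section{Background}
\label{sec:back}

Here we recall the two coding problems and a few facts on linear codes.
Vectors and matrices are over $\F$. We write $|x|$ for Hamming weight,
$[m]=\{1,\dots,m\}$, and $A+B=\{a+b: a\in A,\ b\in B\}$.

\subsection{The two coding problems}

A code $\code\subseteq\F^n$ has \emph{rate} $\frac1n\log_2|\code|$. Its
\emph{distortion} is $\frac1n\Exs\min_{x\in\code}|S+x|$, where $S$ is
uniform on $\F^n$. The channel BSC($p$), for $p<\frac12$, adds a vector
$W$ of independent $\Ber(p)$ bits to the transmitted codeword. The
\emph{error probability} of a code is its block error probability under
maximum likelihood decoding.

Let $h$ be the binary entropy function. For $R\in(0,1)$, define
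$p_R\in(0,\frac12)$ by $h(p_R)=1-R$. At rate $R$, this number is the
Shannon limit for both distortion and noise. The ball
$B_r=\{x\in\F^n:|x|\le rn\}$ satisfies
\begin{equation}
\label{eq:ball}
\log_2|B_r| \;=\; n\,h(r)+O(\log n),
\qquad\text{uniformly for } 0\le r\le\tfrac12 .
\end{equation}

\begin{definition}[following \cite{WM}]
\label{def:good}
A family of codes is \emph{$D$-good} for source coding if, for each
$\epsilon>0$, some member has rate below $1-h(D)+\epsilon$ and distortion
at most $D$. It is \emph{$p$-good} for channel coding if, for each
$\epsilon>0$, some member has rate above $1-h(p)-\epsilon$ and error
probability below $\epsilon$ on BSC($p$).
\end{definition}

\subsection{Information sets and bias}

Let $L\subseteq\F^m$ be a linear code of dimension $\kappa\ge1$, and put
$L^*=L\setminus\{0\}$. By Gaussian elimination, $L$ has an
\emph{information set}: a set $I\subseteq[m]$ of size $\kappa$ such that
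restriction to $I$ is a bijection from $L$ to $\F^I$. For $y\in L$,
define
\[
t(y)=\frac1m\sum_{j\in[m]}(-1)^{y_j},
\qquad
s(y)=\frac1\kappa\sum_{j\in I}(-1)^{y_j}.
\]
The code $L$ is \emph{$\theta$-biased} if $|t(y)|\le\theta$ for all
$y\in L^*$.

A matrix is \emph{$(d_v,d_c')$-regular} if all its columns have weight
$d_v$ and all its rows have weight $d_c'$. We need only the following
weak form of Gallager's minimum distance theorem~\cite{Gallager}. It is
proved by a union bound in Appendix~\ref{app:ldpc}.

\begin{lemma}
\label{lem:ldpc}
Let $q\ge5$ be odd and $\theta=1-1/(20q^3)$. For every multiple $m$ of
$q$, there is a $(3,q)$-regular matrix with $m$ columns whose kernel is
$\theta$-biased.
\end{lemma}

\section{Optimality of compound codes with fixed degrees}
\label{sec:main}

We now describe the codes and the way we sample them, and then state the
results.

\subsection{The construction}
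\label{sec:construction}

Matrices $G\in\F^{n\times m}$ and $H\in\F^{k\times m}$ define the
compound code
\[
\code \;=\; GL \;=\;\{Gy: y\in L\},\qquad L=\ker H .
\]
In the $(d_c,d_v,d_c')$ \emph{LDGM/LDPC ensemble} of~\cite{WM}, the
matrix $H$ ranges over all $(d_v,d_c')$-regular matrices, and each row of
$G$ has ones at $d_c$ positions drawn with replacement. The members of
the ensemble are thus the codes for which $H$ is $(d_v,d_c')$-regular and
every row of $G$ has weight between $1$ and $d_c$.

To find a good member, fix $H$, an information set $I$ of $L$, and an odd
integer $d$. Let each row of $G$ be the sum modulo two of $d+4$ unit
vectors, placed at
\begin{enumerate}
\item[(a)] $d$ positions drawn uniformly from $[m]$, and
\item[(b)] four positions drawn uniformly from $I$.
\end{enumerate}
All $n(d+4)$ draws are independent. Every row has odd weight at most
$d+4$. Hence, if $H$ is regular, every outcome is a member of the
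ensemble with $d_c=d+4$.

\subsection{Main results}

\begin{theorem}
\label{thm:main}
Let $R_0\in(0,1)$ and let $q\ge5$ be odd. There is an integer
$d_c=d_c(q,R_0)$ with the following property. For every $R\in[R_0,1)$,
the $(d_c,3,q)$ LDGM/LDPC ensemble contains a sequence of codes, of
blocklength $n\to\infty$ and rate $R-O(1/n)$, such that
\begin{enumerate}
\item[(a)] the distortion is at most $p_R+o(1)$, and
\item[(b)] for every $p<p_R$, the error probability on BSC($p$) tends to
zero.
\end{enumerate}
\end{theorem}

Part (a) covers every pair $(R,D)$ with $R\ge1-h(D)$, and part (b) every
pair $(R,p)$ with $R<1-h(p)$. These are Theorems~1 and~2 of~\cite{WM},
with one sequence of codes serving for both. The degrees do not depend on
the gap to the Shannon limit. In particular, given $D,p\in(0,\frac12)$,
fix $R_0$ below both $1-h(D)$ and $1-h(p)$. Taking $R$ just above the
first number, or just below the second, shows that the codes with a
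single degree triple form a family that is both $D$-good and $p$-good in
the sense of Definition~\ref{def:good}.

The theorem rests on two finite-length bounds, which hold for any outer
code of small bias.

\begin{proposition}
\label{prop:main}
Let $L$ be a $\theta$-biased linear code of dimension $\kappa$, and
sample $G$ as in Section~\ref{sec:construction} with
\begin{equation}
\label{eq:degree}
\theta^d\le\frac{\kappa}{4n}.
\end{equation}
Let $B\subseteq\F^n$ be nonempty, and put $\lambda=2^{\kappa-n}|B|$ and
$K=1+5/\kappa$.
\begin{enumerate}
\item[(a)] \emph{Covering.} If $S$ is uniform and independent of $G$,
then $\Prob[S\notin GL+B]\le 1/\lambda+(K-1)$.
\item[(b)] \emph{Packing.} For every fixed $e\in\F^n$, we have
$\Prob[e\in GL^*+B]\le K\lambda$.
\end{enumerate}
Both bounds remain true if $G$ is replaced by $G+G'$, where $G'$ is any
random matrix independent of $G$.
\end{proposition}

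\section{Applications to coding with side information}
\label{sec:side}

In this section we recover the two corollaries of~\cite{WM} from
Proposition~\ref{prop:main}. The coding procedures are the usual nested
ones~\cite{ZSE,WM}. Probabilities are averaged over $G$, and some fixed
$G$ does at least as well as the average.

\subsection{Nested codes}
\label{sec:nested}

Given $0<R_0\le R_2<R_1<1$, we construct a regular matrix $H$ and a
submatrix $H_1$ of its rows, so that $L_1=\ker H_1$ and $L_2=\ker H$ have
dimensions $\kappa_i=R_in+O(1)$.

Fix an odd $q\ge3+4/R_0$, and take $H_0$ from Lemma~\ref{lem:ldpc}.
Choose $q-4$ residues modulo $q$. Append to $H_0$ the indicator vectors
of all cyclic intervals of length $q$ in $[m]$ whose first position has
one of these residues. The result $H$ is $(q-1,q)$-regular. At most $q-4$
of the intervals wrap around. The others have distinct leftmost positions
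and so are linearly independent. Thus $m/q\le\kappa_2\le4m/q+q$.

Put $n=\lceil\kappa_2/R_2\rceil$ and
$\kappa_1=\lfloor\kappa_2R_1/R_2\rfloor$. Since $4R_1/R_2<q-3$, for large
$m$ we have $\kappa_2\le\kappa_1\le(1-3/q)m\le\dim\ker H_0$. We obtain
$H_1$ by deleting appended rows one at a time until the kernel has
dimension $\kappa_1$. The syndrome of the deleted rows labels the
$2^{\kappa_1-\kappa_2}$ cosets of $L_2$ in $L_1$.

Both codes lie in $\ker H_0$, so both are $\theta$-biased. Take $d$ odd
with $\theta^d\le R_0/8$, which gives~\eqref{eq:degree} because
$\kappa_i/n\ge R_0/2$. Form each row of $G$ from $d$ draws in $[m]$, four
in an information set of $L_1$, and four in an information set of $L_2$.
By its last sentence, Proposition~\ref{prop:main} applies to both codes.
The degrees $(d+8,q-1,q)$ depend only on $R_0$.

\subsection{Side information at the decoder}

In the Wyner--Ziv problem~\cite{WZ}, the encoder sees a uniform source
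$S$. The decoder also sees $S+W$, where $W$ is independent $\Ber(p)$
noise. Write $D*p=D(1-p)+p(1-D)$. The optimal rate at distortion $D$ is
obtained from the curve $h(D*p)-h(D)$ by time-sharing with the point
$(p,0)$.

\begin{corollary}
For $D,p\in(0,\frac12)$, compound codes with one fixed degree triple
achieve distortion $D+o(1)$ at rates arbitrarily close to $h(D*p)-h(D)$.
\end{corollary}

\begin{proof}
Let $R_0=(1-h(D*p))/2$. For small $\epsilon>0$, choose
$r\in(D*p,\frac12)$ with $h(r)\le h(D*p)+\epsilon$, and set
$R_1=1-h(D)+\epsilon$ and $R_2=1-h(r)-2\epsilon$. The encoder finds
$y\in L_1$ with $E:=S+Gy\in B_D$ and sends the coset $y+L_2$. The rate
tends to $R_1-R_2\le h(D*p)-h(D)+4\epsilon$. The decoder looks for a
unique $y'$ in this coset with $S+W+Gy'\in B_r$, and outputs $Gy'$.

The encoder fails with probability $o(1)$, by
Proposition~\ref{prop:main}(a) and~\eqref{eq:ball}. If it succeeds, then
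$y'=y$ unless $E+W\notin B_r$ or $E+W\in GL_2^*+B_r$. The first event has
probability $o(1)$ by Chebyshev's inequality. For the second, condition
on $G$ and $W$. The event $E=e$ forces $S\in e+GL_1$, so it has
probability at most $2^{\kappa_1-n}$. By Proposition~\ref{prop:main}(b),
the second event therefore has probability at most
\[
2^{\kappa_1-n}\sum_{e\in B_D}\Prob[e+W\in GL_2^*+B_r]
\;\le\;2^{\kappa_1-n}|B_D|\cdot K\,2^{\kappa_2-n}|B_r|
\;=\;2^{-\epsilon n+o(n)} .\qedhere
\]
\end{proof}

\subsection{Side information at the encoder}

In the binary Gelfand--Pinsker problem~\cite{GP,BCW}, an input $V$ of
average weight at most $wn$ produces the output $V+S+W$. The host $S$ is
uniform and known to the encoder, and $W$ is independent $\Ber(p)$ noise.
The capacity is obtained from the curve $h(w)-h(p)$ by time-sharing with
the origin.

\begin{corollary}
For $0\le p<w<\frac12$, compound codes with one fixed degree triple
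achieve vanishing error probability at rates arbitrarily close to
$h(w)-h(p)$.
\end{corollary}

\begin{proof}
Let $R_0=1-h(w)$. For small $\epsilon>0$, set $R_1=1-h(p)-\epsilon$ and
$R_2=R_0+\epsilon$, and choose $r\in(p,\frac12)$ with
$h(r)<h(p)+\epsilon$. The messages are the cosets $y_0+L_2$ in $L_1$, so
the rate tends to $h(w)-h(p)-2\epsilon$. The encoder finds $y$ in the
given coset with $V:=S+Gy\in B_w$, and sends $V=0$ if there is none.
Since $S+Gy_0$ is uniform, the probability of failure is the same for all
messages, and it is $o(1)$ by Proposition~\ref{prop:main}(a). Otherwise
the output is $Gy+W$. The decoder recovers $y$ unless $W\notin B_r$ or
$W\in GL_1^*+B_r$. These events have probability $o(1)$, by Chebyshev's
inequality and Proposition~\ref{prop:main}(b).
\end{proof}

\section{Proof of source and channel coding optimality}
\label{sec:proof}

We first prove one estimate on the distribution of $Gy$.
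Proposition~\ref{prop:main} and Theorem~\ref{thm:main} then follow by the
classical argument for random linear codes.

\subsection{The key estimate}

\begin{lemma}
\label{lem:key}
Under the hypotheses of Proposition~\ref{prop:main}, every $x\in\F^n$
satisfies
\begin{equation}
\label{eq:key}
\sum_{y\in L^*}\Prob[Gy=x]\;\le\;K\,2^{\kappa-n}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in L^*$. Since the draws are independent, so are the bits of $Gy$,
and $\Exs(-1)^{(Gy)_i}=t(y)^d\,s(y)^4$. By~\eqref{eq:degree},
\begin{equation}
\label{eq:point}
\Prob[Gy=x]\;\le\;\Big(\frac{1+\theta^d s(y)^4}{2}\Big)^{n}
\;\le\;2^{-n}\exp\big(\kappa\,s(y)^4/4\big).
\end{equation}
The right side does not depend on $x$, so the same bound holds for
$G+G'$, by conditioning on $G'$.

As $y$ runs over $L$, its restriction to $I$ runs over $\F^I$. Summing
the right side of~\eqref{eq:point} over $L$ therefore gives
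$2^{\kappa-n}\,\Exs\,e^{Z^4/(4\kappa)}$, where $Z$ is $\kappa^{-1/2}$
times a sum of $\kappa$ independent uniform signs. Expanding powers of
this sum shows that $\Exs Z^{2j}\le\Exs g^{2j}$ for a standard Gaussian
$g$: the odd moments of a sign and of $g$ vanish, and each even moment of
$g$ is at least $1$. Using $e^a\le1+ae^a$ and $Z^2\le\kappa$, and then
comparing power series term by term, we get
\[
\Exs\,e^{Z^4/(4\kappa)}
\;\le\;1+\frac{\Exs[Z^4e^{Z^2/4}]}{4\kappa}
\;\le\;1+\frac{\Exs[g^4e^{g^2/4}]}{4\kappa}
\;=\;1+\frac{12\sqrt2}{4\kappa}\;\le\;K .\qedhere
\]
\end{proof}

\subsection{Covering and packing}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For (b), sum~\eqref{eq:key} over $x\in e+B$.

For (a), let $N$ be the number of $y\in L$ with $S+Gy\in B$. For each
$y$, the vector $S+Gy$ is uniform and independent of $G$, so
$\Exs N=\lambda$. Writing pairs of distinct words as $(y,y+z)$ and
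applying~\eqref{eq:key},
\begin{equation}
\label{eq:second}
\Exs[N(N-1)]
\;=\;\sum_{y\in L}\;\sum_{e,e'\in B}2^{-n}\sum_{z\in L^*}\Prob[Gz=e+e']
\;\le\;K\lambda^2 .
\end{equation}
Hence $\operatorname{Var}N\le\lambda+(K-1)\lambda^2$, and Chebyshev's
inequality gives $\Prob[N=0]\le1/\lambda+(K-1)$.
\end{proof}

\subsection{Fixed degrees suffice}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta$ from Lemma~\ref{lem:ldpc}, fix an odd $d$ with
$\theta^d\le R_0/8$, and let $d_c=d+4$. For each large multiple $m$ of
$q$, let $H$ be the matrix given by that lemma. It has $3m/q$ rows, so
$L=\ker H$ has dimension $\kappa\ge2m/5$. Put $n=\lceil\kappa/R\rceil$.
Then $\kappa/n\ge R_0/2$, so~\eqref{eq:degree} holds, and $K\to1$.

Let $\eta=n^{-1/3}$, $B^\pm=B_{p_R\pm\eta}$ and
$\lambda^\pm=2^{\kappa-n}|B^\pm|$. By~\eqref{eq:ball},
\[
\log_2\lambda^\pm\;=\;n\big[h(p_R\pm\eta)-h(p_R)\big]+O(\log n)
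\;=\;\pm\Theta(n^{2/3}).
\]
Let $S$ be uniform and let $W$ be $\Ber(p_R-2\eta)$ noise, both
independent of $G$. By Proposition~\ref{prop:main}, and Chebyshev's
inequality for the middle term,
\begin{equation}
\label{eq:three}
\Prob[S\notin GL+B^+]\;+\;\Prob[W\notin B^-]\;+\;\Prob[W\in GL^*+B^-]
\;=\;o(1).
\end{equation}
Fix a matrix $G$ for which this sum, now taken over $S$ and $W$ alone, is
at most its average.

\emph{Rate.} If $0\in GL^*$, the last two terms of~\eqref{eq:three} would
sum to at least $1$. So $G$ is injective on $L$, and $\code=GL$ has rate
$\kappa/n=R-O(1/n)$.

\emph{Source coding.} By the first term, $S$ lies within distance
$(p_R+\eta)n$ of $\code$ with probability $1-o(1)$. This proves (a).

\emph{Channel coding.} By the other two terms, with probability $1-o(1)$
the transmitted word is the only codeword within distance $(p_R-\eta)n$
of the output of BSC($p_R-2\eta$). For fixed $p<p_R$ and large $n$, a
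receiver on BSC($p$) can simulate this channel by adding noise. Maximum
likelihood decoding does at least as well, which proves (b).
\end{proof}

\section{Discussion}
\label{sec:disc}

We have derived the source and channel coding optimality of compound
codes, and its consequences for binning, from the single
estimate~\eqref{eq:key}. That estimate does not use the sparsity of $H$.
Any family of linear codes whose nonzero relative weights stay away from
$0$ and $1$ becomes optimal for both problems after one layer of
bounded-size parities. All rates above are true rates, and no matrix is
assumed to have full rank. If an LDGM layer with $m\le n$ is wanted in
Theorem~\ref{thm:main}, it suffices to choose $q$ with $1-3/q\ge R$.

Like the two theorems of~\cite{WM}, Theorem~\ref{thm:main} asserts that
the ensemble contains good codes. We find them by sampling from a
different distribution on the same matrices, and we make no claim about a
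typical draw from the distribution of~\cite{WM}. The degree is explicit
but large, about $20q^3\ln(8/R_0)$. Results for prescribed small degrees,
such as~\cite{Kasai}, appear to need the finer information carried by a
weight enumerator. Finally, as in~\cite{WM}, encoding and decoding are by
exhaustive search.

\appendix

\section{Proof of Lemma~\ref{lem:ldpc}}
\label{app:ldpc}

We use Gallager's ensemble~\cite{Gallager}. Take three independent
uniform partitions of $[m]$ into blocks of size $q$, and let the rows of
$H$ be the indicator vectors of all the blocks. Then $H$ is
$(3,q)$-regular. Put $\delta=1/(40q^3)$, so that $\theta=1-2\delta$. We
need $\delta m\le|y|\le(1-\delta)m$ for all nonzero $y\in\ker H$. The
upper bound always holds: since $q$ is odd, $y$ has a zero in every
block, so $|y|\le(1-1/q)m$.

If $y\in\ker H$ has weight $\ell$, then $\ell$ is even, and the support
of $y$ meets at most $\ell/2$ blocks of each partition. For a fixed $y$
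with $2\le\ell\le\delta m$ and one partition, this has probability at
most
\[
\binom{m/q}{\ell/2}\Big(\frac{q\ell}{2m}\Big)^{\ell}
\;\le\;\Big(\frac{eq\ell}{2m}\Big)^{\ell/2},
\]
by the inequality $\binom ab\le(ea/b)^b$. The expected number of words of
weight $\ell$ in $\ker H$ is therefore at most
\[
\Big(\frac{em}{\ell}\Big)^{\ell}\Big(\frac{eq\ell}{2m}\Big)^{3\ell/2}
\;=\;\Big(\frac{e^5q^3\ell}{8m}\Big)^{\ell/2}
\;\le\;\Big(\frac{e^5}{320}\Big)^{\ell/2}\;<\;2^{-\ell/2}.
\]
The sum over even $\ell$ in this range is less than $1$, so some $H$ has
no such word. \qed

\section{Bounding the column weights}
\label{app:col}

The ensemble of~\cite{WM} bounds the row weights of $G$, and so bounds
its column weights only on average. We show here that
Theorem~\ref{thm:main} also holds with every column of $G$ of weight at
most $d_c\lceil2/R_0\rceil$. Every node of the factor graph then has
bounded degree. We keep the notation of Section~\ref{sec:finish}.

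For each $j\le d+4$ independently, replace the $j$th draws of the $n$
rows as follows. Let $J$ be the set, $[m]$ or $I$, from which they were
taken. Shuffle a deck with $\lceil n/|J|\rceil$ copies of each element of
$J$, and deal one card to each row. Since $n/|J|\le2/R_0$, the column
weights are as claimed.

The deck has $M<n+m$ cards. Fix $y$, and let $a$ be its fraction of ones
on $J$. Read along the shuffled deck, the bits of $y$ are distributed as
$M$ independent $\Ber(a)$ bits conditioned to have sum $aM$. This sum is
the mode of the binomial law, so it has probability at least $1/(M+1)$.
Dealing therefore multiplies $\Prob[Gy=x]$ by at most $(n+m)^{d+4}$.
Consequently~\eqref{eq:key}, \eqref{eq:second} and
Proposition~\ref{prop:main}(b) hold with $K$ replaced by
$K'=K(n+m)^{d+4}=n^{O(1)}$.

The last two terms of~\eqref{eq:three} still tend to zero, since
$K'\lambda^-\to0$. For $B=B^+$, inequality~\eqref{eq:second} gives
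$\Exs N^2\le2K'(\lambda^+)^2$. So with probability at least $\frac12$,
the matrix $G$ satisfies $\Exs[N^2\mid G]\le4K'(\lambda^+)^2$. Fix such a
$G$ for which the sum of the last two terms of~\eqref{eq:three} is at
most twice its average. The rate and part (b) follow as before.

Since $\Exs[N\mid G]=\lambda^+$, the Cauchy--Schwarz inequality gives
$\Prob[N>0\mid G]\ge1/(4K')$. That is, $f(S)=\min_{x\in\code}|S+x|$ is at
most $(p_R+\eta)n$ with at least this probability. As in~\cite{WM}, we
finish by concentration. Changing one bit of $S$ changes $f$ by at most
$1$, so McDiarmid's inequality~\cite{McDiarmid} gives
$\Prob[f\le\Exs f-u]\le e^{-2u^2/n}$ for all $u\ge0$. Therefore
\[
\Exs f\;\le\;(p_R+\eta)n+\sqrt{\tfrac n2\ln(4K')}\;=\;(p_R+o(1))\,n,
\]
which is part (a). \qed

\end{document}
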